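\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,array}
\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Common neighbours in Saxl graphs]{Common neighbours in the Saxl graphs of almost simple groups with soluble stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Huang proved that any two vertices have a common neighbour in the Saxl graph of a base-two almost simple primitive group with soluble point stabilisers. We give a shorter argument for all the infinite families that arise. The dihedral actions of groups with socle ${\rm L}_2(q)$ are settled together, for every $q$, by one construction in a three-dimensional orthogonal space. For the other torus normalisers, Steinberg's count of maximal tori controls all field automorphisms at once. An explicit finite list of groups remains, and for these we still rely on the computer calculations of Burness and Huang.
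\end{abstract}

\maketitle

\section{Introduction}

Let $G \leqs {\rm Sym}(\Omega)$ be a finite transitive group with point stabiliser $H$. A \emph{base} is a set of points fixed pointwise only by the identity, and $b(G)$ is the least size of a base. When $b(G)=2$, the bases of size two are the edges of a graph $\Sigma(G)$ on $\Omega$. This is the \emph{Saxl graph} of Burness and Giudici \cite{BG}, who conjectured that for primitive $G$,
\begin{equation}\label{star}
\mbox{\emph{every two vertices of $\Sigma(G)$ have a common neighbour.}} \tag{$\star$}
\end{equation}
Rizzoli and Thomas \cite{RT} have recently found counterexamples, some with soluble stabilisers, but none is almost simple. Write $\mathcal{G}$ for the class of almost simple primitive groups with $b(G)=2$ and $H$ soluble. Our subject is the main theorem of \cite{BH}.

\begin{theorem}[Burness and Huang]\label{t:1}
Every group in $\mathcal{G}$ satisfies \eqref{star}.
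\end{theorem}

This was extended to larger base sizes in \cite{FHLR}, but the original proof is the only one we know. It has three parts. The longest concerns the class $\mathcal{L} \subseteq \mathcal{G}$ of groups with socle ${\rm L}_2(q)$ in which $H$ is the normaliser of a split or non-split torus. There, non-adjacent vertices are covered by a theorem of Chen and Du \cite{CD}, adjacent vertices need a calculation in coordinates for each torus, and a computer is used for $q \leqs 27$. The second part bounds the proportion $Q(G)$ of ordered pairs of points that are not bases, by revisiting the proofs of many lemmas in \cite{B21,BT} and elsewhere. The third is a machine check of finitely many groups.

We replace the first two parts and reduce the third. Let $\mathcal{F}$ be the finite set of groups in $\mathcal{G} \setminus \mathcal{L}$ whose socle appears in Table \ref{tab:F}. The following result is proved by hand, without using any result from \cite{BH} or \cite{CD}.

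\begin{theorem}\label{t:2}
Every group in $\mathcal{G} \setminus \mathcal{F}$ satisfies \eqref{star}.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{l} \hline
A_n \ (n \leqs 12), \ \mbox{the sporadic groups} \\
{\rm L}_2(q) \ (q \leqs 47), \ {\rm L}_3^{\e}(q) \ (q \leqs 16), \ {\rm L}_4^{\e}(q) \ (q \leqs 8), \ {\rm L}_5^{\e}(2), \ {\rm L}_6^{\e}(3), \ {\rm L}_8^{\e}(3), \ {\rm U}_9(2) \\
{\rm Sp}_4(4), \ {\rm Sp}_4(8), \ {\rm PSp}_6(3), \ {\rm PSp}_8(3), \ \Omega_7(3), \ {\rm P\Omega}_8^+(q) \ (q \leqs 5), \ {\rm P\Omega}_{12}^+(3) \\
{}^2B_2(8), \ {}^2B_2(32), \ G_2(3), \ {}^3D_4(2), \ {}^3D_4(3), \ {}^2F_4(2)', \ F_4(2), \ E_6(2) \\ \hline
\end{array}
\]
\caption{The socles defining $\mathcal{F}$}\label{tab:F}
\end{table}

\begin{remk}
For the groups in $\mathcal{F}$ we have no new argument. We quote the outcome of the computer calculations in \cite{BH} (Proposition \ref{p:machine}), and we have not repeated them. At this one point, our proof of Theorem \ref{t:1} falls short of being independent of \cite{BH}. A number of the calculations there do become unnecessary, including all those for $\mathcal{L}$, for ${\rm L}_3^{\e}(q)$ with $q \geqs 17$, and for ${\rm Sp}_4(16)$, ${\rm Sp}_4(32)$, $G_2(9)$, ${}^2G_2(27)$, ${}^3D_4(4)$ and ${}^3D_4(5)$. We do not consider the results of \cite{BH} on cliques, cocliques and regular suborbits.
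\end{remk}

The main simplification is in Section \ref{s:l2}, which can be read on its own. For $G \in \mathcal{L}$ and $q$ odd, we represent points by unit vectors in an orthogonal $3$-space, where a condition on the inner product guarantees a base. Given $x$ and $y$, we look for a unit vector with the \emph{same} inner product with both. This leaves a problem in one variable, which is solved by Hasse's bound. The argument is the same for both tori, and for adjacent and non-adjacent vertices. The second simplification is Lemma \ref{l:field}, which replaces the separate estimates for field automorphisms by one formula.

The orthogonal model is classical. Our base criterion is a coordinate-free counterpart of those in \cite[Section 4]{BH}. Our character sum is a close relative of one in \cite{CD}, attributed there to K.~Feng and used to count involutions. The other estimates in Section \ref{s:random} follow the method of \cite{LS,B21,BT,BH}, including the device of treating root elements separately.

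\medskip
\noindent\textbf{Notation.} The socle of $G$ is $G_0$. If it is of Lie type, then it is defined over $\F_q$, where $q=p^f$ with $p$ prime, and we put $u=q+1$. We write ${\rm L}_n^+={\rm L}_n$ and ${\rm L}_n^-={\rm U}_n$.

\section{Preliminaries}

\subsection{Probabilistic methods}

Each vertex of $\Sigma(G)$ has $(1-Q(G))|\Omega|$ neighbours. So $Q(G)<1/2$ implies \eqref{star}, as observed in \cite[Lemma 3.6]{BG}.

Suppose $G \leqs A \leqs {\rm Sym}(\Omega)$. The \emph{contribution} of a subset $S \subseteq A$ is the proportion of pairs in $\Omega^2$ fixed by some element of $S$. If $S_1 \cup \dots \cup S_k$ contains a generator of each subgroup of prime order in $A$, then $Q(G)$ is at most the sum of the contributions of the $S_i$. We use the following form of \cite[Lemma 2.1]{B07} throughout.

\begin{lem}\label{l:ab}
Let $K$ be a point stabiliser in $A$, let $X$ be a transitive normal subgroup of $A$, and let $S \subseteq A$ be a union of $X$-classes. Suppose $|S \cap K| \leqs a$, and $|x^X| \geqs b$ for all $x \in S \cap K$. Then $S$ contributes at most $a^2/b$. It contributes at most $a^2/2b$ if $S=S^{-1}$ consists of elements of odd prime order.
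\end{lem}

\begin{proof}
By double counting, $x$ fixes a proportion $|x^X \cap K|/|x^X|$ of the points. So $x^X$ contributes at most $|x^X \cap K|^2/|x^X|$, and we sum over the classes in $S$. For the last claim, note that $x$ and $x^{-1}$ fix the same pairs.
\end{proof}

We take class sizes in classical groups from the centraliser orders in \cite[Chapter 3]{BGb}. For exceptional groups we use the lower bounds in \cite[Proposition 2.11]{BT}. Each bound is stated where it is needed.

\subsection{Computational methods}

The next result is used only to pass from Theorem \ref{t:2} to Theorem \ref{t:1}.

\begin{prop}[{\cite[Sections 3 and 5]{BH}}]\label{p:machine}
Every group in $\mathcal{F}$ satisfies \eqref{star}.
\end{prop}

For each group, the calculation either shows that $Q(G)<1/2$, or finds for each double coset $HxH$ an element $y$ with $H \cap H^y = H^x \cap H^y=1$. Sharper estimates cannot remove the second step, since $Q(G)>0.9$ for one action of ${\rm SO}_7(3)$.

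\section{Random bases}\label{s:random}

\begin{thm}\label{t:random}
If $G \in \mathcal{G} \setminus (\mathcal{L} \cup \mathcal{F})$, then $Q(G)<1/2$.
\end{thm}

As in \cite{BH}, we start from the known list of groups in $\mathcal{G}$. Li and Zhang \cite{LZ} determined the soluble maximal subgroups of almost simple groups, and Burness \cite[Theorem 2]{B21} computed the base sizes. After removing $\mathcal{L}$ and $\mathcal{F}$, their results read as follows.

\begin{thm}[\cite{LZ,B21}]\label{t:list}
If $G \in \mathcal{G} \setminus (\mathcal{L} \cup \mathcal{F})$, then one of the following holds.
\begin{itemize}
\item[(i)] $G_0$ is as in Table \ref{tab:T} and $H$ is the normaliser of a maximal torus.
\item[(ii)] $G_0=A_n$ and $H={\rm AGL}_1(n) \cap G$, where $n \geqs 13$ is prime.
\item[(iii)] $G_0={\rm L}_2(q)$ and $H \cap {\rm PGL}_2(q) \leqs S_4$, where $q \geqs 53$ is either $p$, or $3^f$ with $f$ an odd prime.
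\item[(iv)] $G_0={\rm L}_3^{\e}(q)$ and $H \cap {\rm PGL}_3^{\e}(q) \leqs 3^2{:}{\rm SL}_2(3)$, where $q \geqs 17$ is either $p$, or $2^f$ with $f$ an odd prime and $\e=-$.
\item[(v)] $G_0$ is ${\rm U}_{12}(2)$, ${\rm P\Omega}_{16}^+(3)$, $E_8(2)$ or ${}^2E_6(2)$, and $H$ has type ${\rm GU}_3(2) \wr S_4$, ${\rm O}_4^+(3) \wr S_4$, ${\rm SU}_3(2)^4$ or ${\rm SU}_3(2)^3$, respectively.
\end{itemize}
\end{thm}

In (i), the torus for ${\rm L}_n^{\e}(q)$ is either a diagonal torus of order $(q-\e)^{n-1}$ with $n \in \{3,4\}$, or a Singer torus of order $(q^n-\e)/(q-\e)$ with $n$ an odd prime. It has order $(q \pm 1)^2$ or $q^2+1$ for ${\rm Sp}_4(q)$, and $(q \pm 1)^4$ or $(q^2+1)^2$ for ${\rm P\Omega}_8^+(q)$. The exceptional cases are the soluble entries of \cite[Table 5.2]{LSS}.

\subsection{Torus normalisers}

Assume (i) holds. Let $A={\rm Aut}(G_0)$ and let $X=\bar{G}_\sigma$ be the group of inner-diagonal automorphisms, where $\bar{G}$ is a simple adjoint algebraic group and $\sigma$ is a Steinberg endomorphism. Let $Y$, with $X \leqs Y \leqs A$, consist of the elements induced by automorphisms of $\bar{G}$ as an algebraic group. We identify $\Omega$ with the $X$-class of a $\sigma$-stable maximal torus $\bar{T}$. In each of our cases this class is $A$-invariant. Let $K$ be the stabiliser of $\bar{T}$ in $A$, and put $T=\bar{T}_\sigma$ and $M=K \cap X$. Then $M/T$ embeds in the Weyl group $W$, and $(K \cap Y)/T$ embeds in the automorphism group of the root system. Table \ref{tab:T} gives an upper bound $m$ for $|M|$.

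Let $d$ and $\ell$ be the dimension and rank of $\bar{G}$, both halved if $G_0$ is a Suzuki or Ree group, and set $\kappa=d/2+\ell$.

\begin{lem}\label{l:field}
The elements of prime order in $A \setminus Y$ contribute at most $F=cm^2q^{-\kappa}$, where $c=11$ if $G_0={\rm P\Omega}_8^+(q)$ and $c=5$ otherwise.
\end{lem}

\begin{proof}
A subgroup of prime order $r$ not contained in $Y$ has a generator $x$ induced by a Steinberg endomorphism $\tau$ with $\tau^r=\sigma$. Its $X$-class is determined by its image in $A/X$ (see \cite[Section 2.5 and Proposition 4.9.1]{GLS}). So the number $k_r$ of such classes is at most $1$, with two exceptions: $k_2=2$ for ${\rm L}_n(q)$ and $E_6(q)$ when $f$ is even, and for ${\rm P\Omega}_8^+(q)$ we have $k_2=4$ when $2 \mid f$ and $k_3=3$ when $3 \mid f$. If $r$ is odd, then $r$ divides $f$.

Each fixed point of $x$ is a $\tau$-stable maximal torus. By Steinberg's theorem \cite[Section 14]{St}, $\bar{G}$ has exactly $|\bar{G}_\tau|_p^2=q^{(d-\ell)/r}$ of these. The existence of $x$ forces $q \geqs 4$ in Table \ref{tab:T}, so the order formulae give $|X| \geqs \frac{7}{8}q^d$ and $|C_X(x)|=|\bar{G}_\tau|>\frac{1}{2}q^{d/r}$. Put $y=q^{d-2\ell}$. Since $|\Omega|=|X|/|M|$, the class of $x$ contributes at most
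\[
\frac{|X|}{|\bar{G}_\tau|}\left(\frac{q^{(d-\ell)/r}|M|}{|X|}\right)^2 \leqs \frac{16}{7}\,m^2q^{-d}y^{1/r}.
\]
For odd $r$, the numbers $y^{1/r}$ are distinct powers of $p^{d-2\ell} \geqs 8$, so their sum is less than $\frac{8}{7}y^{1/3}$. If the sum is nonempty, then $f \geqs 3$ and it is at most $\frac{1}{2}y^{1/2}$. If $f$ is also even, then $f \geqs 6$ and it is at most $\frac{1}{7}y^{1/2}$. Hence $\sum_r k_ry^{1/r} \leqs \frac{15}{7}y^{1/2}$, with $\frac{31}{7}$ in place of $\frac{15}{7}$ for ${\rm P\Omega}_8^+(q)$. The result follows.
\end{proof}

By a \emph{root element} we mean a long root element, or also a short one when $(\bar{G},p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. Part (b) below is known (see \cite[Corollary 2.13]{BT}).

\begin{lem}\label{l:coset}
Suppose $G_0$ is not a Suzuki or Ree group.
\begin{itemize}
\item[(a)] If $x \in K \cap Y$ has prime order $r$ and $k=\dim [\bar{T},x]$, then $Tx$ contains at most $r^{\ell-k}u^k$ elements of order $r$, and at most $u^k$ if $r=p$.
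\item[(b)] If $p$ is odd, then $M$ contains no root elements. If $p=2$, it contains at most $u$ for each reflection in $W$.
\end{itemize}
\end{lem}

\begin{proof}
If $(tx)^r=1$, then the image of $t$ in the $(\ell-k)$-dimensional torus $\bar{T}/[\bar{T},x]$ has order dividing $r$. Since $|[\bar{T},x]_\sigma| \leqs u^k$, this gives (a).

In (b), a graph automorphism reduces us to a long root element $x \in M$. Each element of $[\bar{T},x]$ is a semisimple product of two long root elements, so it lies in a long root subgroup of type $A_1$. It is therefore $W$-conjugate into a fixed one-dimensional subtorus of $\bar{T}$. Thus $\dim[\bar{T},x]=1$, so $x$ induces a reflection and $p=2$. Now apply (a).
\end{proof}

\begin{table}
{\footnotesize\renewcommand{\arraystretch}{1.9}
\[
\begin{array}{llllll} \hline
G_0 & q \geqs & m & \kappa & E & E+F< \\ \hline
{\rm L}_3^{\e}(q) & 17 & 6u^2 & 6 & \frac{(6u)^2}{q^3(q-1)}+\frac{27u^5}{2q^3(q-1)(q^3-1)}+\frac{(u^2+3u)^2}{q^2(q^3-1)} & 0.49 \\
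{\rm L}_4^{\e}(q) & 9 & 24u^3 & \frac{21}{2} & \frac{(10u)^2}{q^5(q-1)}+\frac{5(25u^4+2u^6)}{2q^8}+\frac{(3u)^2}{q^2(q^3-1)}+\frac{10u^6}{q^9} & 0.47 \\
{\rm L}_n^{\e}(q), \, n \geqs 5 & 2 & \frac{nq^n}{q-1} & \frac{n^2+2n-3}{2} & 4m^2q^{-(n^2+n-2)/2} & 0.36 \\
{\rm Sp}_4(2^f) & 16 & 8u^2 & 7 & \frac{(4u)^2}{q^4-1}+\frac{(6u^2)^2}{q^5(q-1)} & 0.37 \\
{\rm P\Omega}_8^+(q) & 7 & 192u^4 & 18 & \frac{(24u)^2}{q^3(q^4-1)}+\frac{2(11u^4)^2}{q^{11}(q-1)}+\frac{(3 \cdot 32^2+24^2)u^8}{q^6(q^4-1)^2} & 0.49 \\
{}^2B_2(q) & 128 & 5q & \frac{7}{2} & \frac{m^2}{q^2(q-1)} & 0.29 \\
{}^2G_2(q) & 27 & 9q & \frac{9}{2} & \frac{m^2}{q^3(q-1)} & 0.23 \\
{}^2F_4(q) & 8 & 256q^2 & 15 & \frac{m^2}{q^{10}(q-1)} & 0.04 \\
E_8(q) & 2 & 288u^8 & 132 & \frac{m^2}{q^{58}} & 0.01 \\
G_2(3^f) & 9 & 12u^2 & 9 & \frac{m^2}{q^7(q-1)} & 0.06 \\
F_4(2^f) & 4 & 1152u^4 & 30 & \frac{(24u)^2}{q^{16}}+\frac{2m^2}{q^{21}(q-1)} & 0.08 \\
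{}^3D_4(q) & 4 & 24(q^2+q+1)^2 & 18 & \frac{(12u)^2}{q^9(q-1)}+\frac{m^2}{q^{16}}+\frac{m^2}{q^{14}} & 0.46 \\
E_6^{\e}(q) & 3 & 648u^6 & 45 & \frac{(36u)^2}{q^{21}(q-1)}+\frac{m^2}{q^{31}(q-1)}+\frac{2(10u^6)^2}{q^{25}} & 0.02 \\ \hline
\end{array}
\]}
\caption{Torus normalisers. In the first row we take $F=0$ when $q$ is prime. In the third row $(n,q) \ne (5,2)$.}\label{tab:T}
\end{table}

\begin{lem}\label{l:alg}
The elements of prime order in $Y$ contribute at most the quantity $E$ in Table \ref{tab:T}.
\end{lem}

\begin{proof}
Each term of $E$ comes from Lemma \ref{l:ab}, and we justify the terms in order. All elements counted lie in $K \cap Y$ and have prime order, and $b$ denotes a lower bound for the sizes of their $X$-classes.

\emph{Diagonal tori in ${\rm L}_n^{\e}(q)$.} Modulo scalars, $M$ consists of the monomial matrices with entries in a cyclic group of order $q-\e \leqs u$. The graph involutions in $K$ are the elements $\gamma g$, where $\gamma$ is the inverse-transpose map and $g=\pm g^{\rm T}$ is such a matrix. We count according to the underlying permutation. In particular, there are at most $nu+\binom{n}{2}u$ pseudoreflections, that is, images of matrices $g$ with ${\rm rank}(g-1)=1$. For these, $b=q^{2n-3}(q-1)$.

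Let $n=3$. The other elements of $M$ are regular of odd order. There are at most $3u^2$ of them, and their centralisers in $X$ have order at most $3u^2$. There are at most $u^2+3u$ graph involutions, with $b=q^2(q^3-1)$.

Let $n=4$. The other elements of $M$ have $b=2q^8/5$. Among them are at most $7+12u+3u^2 \leqs 5u^2$ involutions and at most $u^3+8u^2 \leqs 2u^3$ elements of odd order. At most $3u$ graph involutions have $g$ alternating, and for these $b=q^2(q^3-1)$. The remaining ones number at most $u^3+6u^2+3u \leqs 2u^3$, with $b=2q^9/5$.

\emph{Singer tori.} Here $M=T.n$. A nontrivial element of $T$ has $n$ distinct eigenvalues, and an element of $M \setminus T$ permutes the $n$ eigenlines of $\bar{T}$ cyclically. So all are regular, with centralisers of order at most $nu^{n-1}$. The graph involutions lie in one coset of $T$ and have centralisers of order $|{\rm Sp}_{n-1}(q)|$. For $n=3$ the previous bounds therefore apply. For $n \geqs 5$, both centraliser orders are at most $q^{n(n-1)/2}$. We take $a=m$ and $b=\frac{1}{2}q^{(n^2+n-2)/2}$ in each of the two cosets of $X$ in $Y$.

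\emph{${\rm Sp}_4(q)$.} There are at most $4u$ root elements, with $b=q^4-1$. The other elements have $b=q^5(q-1)$. They lie in at most six cosets of $T$, since $W=D_8$.

\emph{${\rm P\Omega}_8^+(q)$.} A reflection of the natural module (a transvection if $p=2$) that normalises $\bar{T}$ swaps two opposite weight spaces and centralises the other six. For each of the four pairs, these reflections form a coset of a one-dimensional torus. Allowing for triality, $K$ thus has at most $12u$ graph involutions of this type. It also has at most $12u$ root elements, and for both kinds we take $b=q^3(q^4-1)$.

The group $W(D_4)$ has $12$, $18$, $12$ and $1$ involutions with $k=1,2,3,4$, and $32$ elements of order $3$, all with $k=2$. By Lemma \ref{l:coset}(a), $M$ has at most
\[
u^4+(96u+72u^2+24u^3+u^4)+288u^2 \leqs 11u^4
\]
elements of prime order. Apart from root elements, these have $b=\frac{1}{2}q^{11}(q-1)$. The remaining graph automorphisms have $b=q^6(q^4-1)^2$. In $W(F_4)=W(D_4).S_3$, each of the three cosets of order $2$ contains $32$ involutions. Each of the two mutually inverse cosets of order $3$ contains $24$ elements of order $3$. Since $|T| \leqs u^4$, this gives the last term.

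\emph{Exceptional groups.} For ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ and $E_8(q)$ we have $Y=X$, and the denominator in the table bounds the size of every class of elements of prime order. For $G_2(3^f)$ the same holds once root elements are excluded by Lemma \ref{l:coset}(b). (As $p=3$, semisimple elements of odd order have centralisers of order at most $u|{\rm SL}_2(q)|$.) In the last three rows, the first term accounts for the root elements and the second for the rest of $M$. The third accounts for graph automorphisms. For ${}^3D_4(q)$ it suffices to count one of two mutually inverse cosets, so $a=m$ and $b=q^{14}$. For $E_6^{\e}(q)$ we have $(K \cap Y)/T=2 \times 3^{1+2}.{\rm SL}_2(3)$, and the second factor has nine involutions. So the graph involutions lie in ten cosets of $T$, and $b=\frac{1}{2}q^{25}$.
\end{proof}

\begin{prop}
Theorem \ref{t:random} holds in case {\rm (i)}.
\end{prop}

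\begin{proof}
We have $Q(G) \leqs E+F$. Every term decreases with $q$, and also with $n$ in the third row. So it suffices to evaluate each row at its least value of $q$, and the third row at $(n,q)=(5,3)$ and $(7,2)$. In the first row we evaluate $E+F$ at $q=25$, while for $q=17,19,23$ we have $A=Y$ and $E<0.32$. The results are in the last column of Table \ref{tab:T}.
\end{proof}

\subsection{Small stabilisers}

\begin{prop}
Theorem \ref{t:random} holds in cases {\rm (ii)}, {\rm (iii)} and {\rm (iv)}.
\end{prop}

\begin{proof}
In (ii) we argue as in \cite{BH}, with $A=X=S_n$. An element of prime order in ${\rm AGL}_1(n)$ fixes at most one letter, so it has at least $3 \cdot 5 \cdots n$ conjugates. Hence $Q(G) \leqs n^2(n-1)^2/(3 \cdot 5 \cdots n)<0.19$.

In the other cases take $A=G$ and $X=G_0$. In (iii), $|H| \leqs 24f$. As $f$ is odd, we may take $b=\frac{1}{2}q(q-1)$. So $Q(G) \leqs 1152f^2/(q(q-1))<1/2$, the largest values occurring at $q=53$ and $q=3^5$.

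In (iv), $H$ has at most $89$ elements of prime order in ${\rm PGL}_3^{\e}(q)$, with $b=q^3(q-1)$. It has at most $216f$ others, with $b=q^5/4$. So $Q(G)<0.11+0.14$.
\end{proof}

\subsection{Four isolated actions}

In case (v), the action extends to $A={\rm Aut}(G_0)$, and the stabiliser $K$ is a $\{2,3\}$-group.

\begin{prop}
Theorem \ref{t:random} holds for the two classical groups in case {\rm (v)}.
\end{prop}

\begin{proof}
Here $K$ preserves a decomposition of the natural module $V$ into four isometric summands. Each has isometry group $L={\rm GU}_3(2)$ or ${\rm O}_4^+(3)$, of order $648$ or $1152$. Take $X=A \cap {\rm PGL}(V)$.

First consider elements of prime order in $K$ that lift to an isometry $g$ with $s={\rm rank}(g-1) \leqs 3$. For $s=1,2,3$ we may take $b=2^{21},2^{39},2^{53}$. Such a $g$ acts nontrivially on at most $s$ summands. It preserves them all unless $s=3$ and it swaps two unitary summands. In $L$, at most $33$ elements have $s=1$, and each of the equations $g^2=1$ and $g^3=1$ has at most $140$ solutions. So these elements contribute at most
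\[
\frac{(4 \cdot 33)^2}{2^{21}}+\frac{(2 \cdot 6 \cdot 140^2)^2}{2^{39}}+\frac{(2 \cdot 4 \cdot 140^3+6 \cdot 648)^2}{2^{53}}<0.17.
\]

All other elements of order $2$ or $3$ have $b=2^{63}$ in the unitary case and $b=2^{68}$ in the orthogonal case. To count them, fix a scalar $\lambda$ and a coset of $L$ in the group of semilinear similarities of a summand. Suppose $g^r=\lambda$ has at most $j$ solutions in this coset. Then the corresponding coset of $L \wr S_4$ has at most
\[
I(j)=j^4+6j^2|L|+3|L|^2 \quad (r=2), \qquad J(j)=j^4+8j|L|^2 \quad (r=3)
\]
solutions. In the unitary case, $j=10$ for linear involutions and $j=108$ for semilinear ones. For $r=3$ there are three values of $\lambda$, each with $j \leqs 99$, and each element has three lifts. This gives at most $I(10)+I(108)+J(99)<2^{30}$ elements. In the orthogonal case, for $r=2$ there are four choices of coset and $\lambda$, each with $j \leqs 140$, and each element has two lifts. For $r=3$ we have $j=81$. This gives at most $2I(140)+J(81)<2^{31}$ elements. In both cases $Q(G)<0.17+1/8$.
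\end{proof}

\begin{prop}
Theorem \ref{t:random} holds for the two exceptional groups in case {\rm (v)}.
\end{prop}

\begin{proof}
Take $X=\bar{G}_\sigma$. The group $K$ normalises a subgroup $\bar{M}$ of type $A_2^4$ or $A_2^3$. Let $\mathfrak{g}$ and $\mathfrak{m}$ be the Lie algebras of $\bar{G}$ and $\bar{M}$. We use the inequality $\dim x^{\bar{G}} \geqs \dim[\mathfrak{g},x]$.

For $E_8(2)$ we have $|K|=48 \cdot 216^4<2^{37}$. The module $\mathfrak{g}/\mathfrak{m}$ has eight $27$-dimensional summands, which $K/\bar{M}_\sigma={\rm GL}_2(3)$ permutes as it does the nonzero vectors of $\F_3^2$. So an involution outside $\bar{M}$ has $\dim x^{\bar{G}} \geqs 81>58$ and is not a root element. Since ${\rm SU}_3(2)$ has nine involutions, $K$ has fewer than $10^4$ root elements. Thus $Q(G)<10^8/2^{58}+2^{74}/2^{92}$.

For ${}^2E_6(2)$ we have $\mathfrak{g}=\mathfrak{m} \oplus U \oplus U^*$, where $U$ is the tensor product of natural modules for the three factors. Moreover $K/\bar{M}_\sigma=S_3 \times \la \gamma \ra$. Here $S_3$ permutes the factors and preserves $U$, while $\gamma$ induces a graph automorphism on each factor and swaps $U$ with $U^*$. The quotient of $\bar{M}_\sigma$ by its centre of order $3$ is an $S_3$-invariant subgroup of index $3$ in ${\rm PGU}_3(2)^3$, containing ${\rm PSU}_3(2)^3$. The group ${\rm PGU}_3(2)$ has order $216$, and it has $9$ involutions and $36$ involutory graph automorphisms. It has $81$ solutions of $g^3=1$, with at most $36$ in each coset of ${\rm PSU}_3(2)$. So the numbers of elements of order $2$ and $3$ in $K$ are at most
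\[
10^3+3 \cdot 216 \cdot 10+3(36^3+3 \cdot 216 \cdot 36)<220000, \qquad 3(81^2 \cdot 36+2 \cdot 216^2)<10^6.
\]

The classes of elements of order $2$ and $3$ have size more than $2^{40}$ and $2^{41}$, respectively, unless $\dim x^{\bar{G}}$ is $22$, $26$ or $32$. In these cases the size exceeds $2^{21}$, $2^{26}$ or $2^{31}$ (see \cite{Atlas}). Dimension $22$ means a root element, $26$ a graph involution, and $32$ an element of $X$. The action on $\mathfrak{m} \oplus U \oplus U^*$ gives the following lower bounds for $\dim[\mathfrak{g},x]$:
\[
\begin{array}{ll}
x \mbox{ swaps $U$ and $U^*$} & 8+27 \\
x \mbox{ permutes the three factors cyclically} & 16+2 \cdot 16 \\
x \mbox{ preserves $U$, swaps two factors and acts nontrivially on the third} & 12+2 \cdot 12 \\
x \in \bar{M} \mbox{ is an involution, nontrivial in at least two factors} & 8+2 \cdot 12 \\
x \in \bar{M} \mbox{ has order $3$ and is noncentral in every factor} & 12+2 \cdot 12
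\end{array}
\]
Hence $K$ has at most $27$ elements with $\dim x^{\bar{G}}=22$ and at most $3 \cdot 216=648$ with $\dim x^{\bar{G}}=26$. In dimension $32$ it has at most $10^3$ involutions and $3 \cdot 3 \cdot 81 \cdot 36=26244$ elements of order $3$. Therefore
\[
Q(G) \leqs \frac{27^2}{2^{21}}+\frac{648^2}{2^{26}}+\frac{10^6}{2^{31}}+\frac{26244^2}{2 \cdot 2^{31}}+\frac{220000^2}{2^{40}}+\frac{10^{12}}{2 \cdot 2^{41}}<0.44. \qedhere
\]
\end{proof}

All cases of Theorem \ref{t:list} have been covered, so Theorem \ref{t:random} is proved.

\section{Two-dimensional linear groups}\label{s:l2}

\begin{thm}\label{t:l2}
Every group in $\mathcal{L}$ satisfies \eqref{star}.
\end{thm}

Since $\Sigma(G)$ has no isolated vertices, we need only consider distinct vertices. By \cite[Theorem 2]{B21}, the condition $b(G)=2$ implies that either the torus is split and $G \leqs {\rm PGL}_2(q)$, or $q$ is odd and $G \cap {\rm PGL}_2(q)=G_0$.

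In the split case, $\Omega$ is the set of $2$-subsets of the projective line. Suppose no nontrivial element of $G$ fixes three points of the line. Then two $2$-subsets meeting in one point form a base, and \eqref{star} is immediate (compare \cite[Example 2.5]{BG}). This covers $G \leqs {\rm PGL}_2(q)$ and $G={\rm M}_{10}$. The split action of ${\rm P\Sigma L}_2(9)$ and the non-split action of ${\rm L}_2(7)$ are imprimitive. So we may assume that
\begin{itemize}
\item $q$ is odd and $G \cap {\rm PGL}_2(q)=G_0$; and
\item either $q \geqs 17$, or the torus is non-split and $q \in \{5,9,11,13\}$.
\end{itemize}

\subsection{An orthogonal model}

Let $V$ be the space of $2 \times 2$ matrices of trace zero over $\F_q$, with the bilinear form ${\rm tr}(xy)$. Conjugation identifies ${\rm PGL}_2(q)$ with ${\rm SO}(V)$, and $G_0$ with the kernel of the spinor norm. Field automorphisms act on the matrix entries. Each maximal torus centralises a unique $1$-space of $V$, and this identifies $\Omega$ with the set of $1$-spaces $\la x \ra$ for which ${\rm tr}(x^2)$ lies in a given coset of the squares in $\F_q^\times$. So for a suitable scalar multiple $(\,,\,)$ of the form,
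\[
\Omega=\{\la x \ra : x \in V, \ (x,x)=1\}.
\]
The plane $x^\perp$ is hyperbolic in the split case and anisotropic in the non-split case.

Call $t \in \F_q$ \emph{good} if $1-t^2$ is a non-square and $\F_p(t^2)=\F_q$. Note that a good element is nonzero, and its negative is good.

\begin{lem}\label{l:base}
If $x$ and $z$ are unit vectors and $t=(x,z)$ is good, then $\{\la x \ra,\la z \ra\}$ is a base for $G$.
\end{lem}

\begin{proof}
Suppose $g \in G$ fixes both points. The quantity $(x,z)^2/((x,x)(z,z))=t^2$ depends only on the two $1$-spaces, and not on the scaling of the form. So it is fixed by the field automorphism associated with $g$. That automorphism is therefore trivial, and $g \in G \cap {\rm PGL}_2(q)=G_0$.

Now $g$ maps $x$ to $\pm x$ and $z$ to $\pm z$, and the signs agree because $t \ne 0$. The plane $U=\la x,z \ra$ has Gram determinant $1-t^2 \ne 0$, and $g$ is trivial on $U^\perp$ since $\det g=1$. If $g$ were $-1$ on $U$, its spinor norm would be the non-square $1-t^2$. Hence $g=1$.
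\end{proof}

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Recall that $\sum_t \chi(a-t^2)=-\chi(-1)$ for $a \ne 0$. If $h$ is a monic quartic with distinct roots, then Hasse's bound for the curve $s^2=h(t)$ states that $|1+\sum_t \chi(h(t))| \leqs 2\sqrt{q}$.

\begin{lem}\label{l:good}
Suppose $q \geqs 17$, $a \in \F_q \setminus \{0,1\}$ and $\eta=\pm 1$. Then there is a good $t$ with $\chi(a-t^2) \in \{0,\eta\}$.
\end{lem}

\begin{proof}
Expanding the product gives
\[
\sum_{t \in \F_q}\bigl(1-\chi(1-t^2)\bigr)\bigl(1+\eta\chi(a-t^2)\bigr) \geqs q-3-2\sqrt{q}.
\]
The terms with $t=\pm 1$ are at most $2$, and the others are at most $4$. So at least $(q-7-2\sqrt{q})/4>0$ elements $t$ satisfy $\chi(1-t^2)=-1$ and $\chi(a-t^2) \in \{0,\eta\}$.

Suppose such a $t$ is not good. Then the proper subfield $\F_p(t^2)$ contains a non-square of $\F_q$. So $\F_q$ has odd degree over this subfield, which must therefore contain $t$. This is impossible for $q=27$, since $t \ne 0,\pm 1$. Hence $q \geqs 125$. But then the number of these $t$ is at most
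\[
\sum_{1 \leqs j \leqs f/3}p^j<\tfrac{3}{2}q^{1/3}<\tfrac{1}{4}(q-7-2\sqrt{q}). \qedhere
\]
\end{proof}

\subsection{Common neighbours}

\begin{proof}[Proof of Theorem \ref{t:l2}]
Let $x$ and $y$ be unit vectors spanning distinct points, and set $c=(x,y)$. By Lemma \ref{l:base}, it suffices to find a unit vector $z$ with $(x,z)$ and $(y,z)$ both good.

Suppose $c=\pm 1$. Changing the sign of $y$, we may assume $c=1$. Then $e=y-x$ is a nonzero isotropic vector in $x^\perp$, so the torus is split and $q \geqs 17$. Choose an isotropic $e' \in x^\perp$ with $(e,e')=1$, and let $t$ be good. Then
\[
z=tx-2te'+\frac{t^2-1}{4t}\,e
\]
is a unit vector with $(x,z)=t$ and $(y,z)=-t$.

Now suppose $c \ne \pm 1$, so that $a=(1+c)/2 \ne 0,1$. The plane $\la x,y \ra$ is nondegenerate. Let $w$ span its orthogonal complement and put $\delta=(w,w)$. For $t,\lambda \in \F_q$, the vector
\[
z=\frac{t}{2a}(x+y)+\lambda w
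\]
satisfies $(x,z)=(y,z)=t$ and $(z,z)=t^2/a+\lambda^2\delta$. We can choose $\lambda$ to make $z$ a unit vector precisely when
\begin{equation}\label{e:cond}
\chi(a-t^2) \in \{0,\chi(a\delta)\}.
\end{equation}
If $q \geqs 17$, then Lemma \ref{l:good} provides a good $t$ with this property.

Four non-split cases remain. If $q \in \{5,9,13\}$, then $1-t^2$ is a non-square for $(q-1)/2$ values of $t$, and all of them are good. For each one, the anisotropic plane $x^\perp$ contains $q+1$ vectors $v$ with $(v,v)=1-t^2$. The unit vectors $tx+v$ give $\la x \ra$ at least $(q^2-1)/4>|\Omega|/2$ neighbours, so \eqref{star} holds.

Finally, let $q=11$. As $x^\perp$ is anisotropic and $-1$ is a non-square, the Gram determinant $\delta(1-c^2)=4\delta a(1-a)$ of $V$ is a square. So \eqref{e:cond} says that $(1-c)(1+c-2t^2)$ is a square. The elements $2$ and $4$ are good, and we may assume $c \in \{0,2,3,4,5\}$. Taking $t=2,2,4,2,4$, respectively, gives the squares $4,5,1,9,5$.
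\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}

Let $G \in \mathcal{G} \setminus \mathcal{F}$. If $G \in \mathcal{L}$, then Theorem \ref{t:l2} applies. Otherwise $Q(G)<1/2$ by Theorem \ref{t:random}, so any two neighbourhoods in $\Sigma(G)$ meet. This proves Theorem \ref{t:2}. Together with the computer calculations quoted in Proposition \ref{p:machine}, it gives Theorem \ref{t:1}. \qed

\end{document}
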